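\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calR}{\mathscr{R}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\jac}{jac}
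\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rmspan}{span}
\DeclareMathOperator{\id}{id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Area contracting projectors of higher codimension]{On the existence of area contracting projectors\\ and mass minimizing chains of higher codimension\\ in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff measure, Busemann's convexity problem, rectifiable chains, Plateau problem, log concave measures}

\begin{abstract}
We study H. Busemann's convexity problem for Hausdorff measure in an arbitrary codimension $k$. We show that every finite dimensional normed space can be renormed, with distortion at most $Ck^2$ whatever its dimension, so that all its subspaces of codimension $k$ are ranges of area contracting projectors. No renorming is needed for large Schatten classes, nor for any norm on $d\times N$ matrices that is invariant under $\bO(N)$ with $N\geq N_0(k)$. In all these spaces the Plateau problem of codimension $k$ admits a solution among locally rectifiable $G$ chains. In an arbitrary normed space of large dimension, area contracting projectors exist onto all but an exponentially small proportion of the subspaces of codimension $k$. When $k=2$, every subspace is the range of a projector that multiplies area by at most $9/8$.
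\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Let $(X,\|\cdot\|)$ be a normed space of dimension $n$, let $1\leq m\leq n-1$, and let $G$ be a complete normed Abelian group. The Hausdorff mass $\calM_H(T)$ of an $m$ dimensional rectifiable $G$ chain is the integral of the norm of its multiplicity with respect to $\calH^m_{\|\cdot\|}$. With each cycle $B\in\calR_{m-1}(X,G)$ comes a Plateau problem,
\begin{equation*}
(\calP)\begin{cases}
\text{minimize } \calM_H(T)\\
\text{among } T\in\calR^{\mathrm{loc}}_m(X,G)\text{ with }\partial T=B\,.
\end{cases}
\end{equation*}
The direct method requires that $\calM_H$ be lower semicontinuous, which in turn requires that flat disks minimize area. Two classical properties would explain the latter.
\begin{enumerate}
\item[(a)] {\it The area density extends to a norm on $\bigwedge_mX$.} Whether this always holds is the tenth problem of {\sc H. Busemann} and {\sc C.M. Petty} \cite{BP}.
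\item[(b)] {\it Each $m$ dimensional subspace is the range of a linear projector that does not increase the area of $m$ dimensional simplexes.} This property is stronger. The corresponding question is due to {\sc H. Busemann} and {\sc E.G. Straus} \cite{BS}.
\end{enumerate}
Both hold when $m=1$, by the Hahn--Banach theorem, and when $m=n-1$, by a theorem of {\sc H. Busemann} \cite{BUS.49}. When $m=2$, property (a) was proved by {\sc D. Burago} and {\sc S. Ivanov} \cite{BI}, see also \cite{BER}, whereas {\sc I. Vasilyev} \cite{VAS} showed that (b) fails in $\ell_1^4$. {\sc Th. De Pauw} and {\sc I. Vasilyev} \cite{DV} solved $(\calP)$ for $m=2$ and for $m=n-1$. They also showed that (b), or a weaker averaged version of it, suffices for solving $(\calP)$ in any dimension. The case of real codimension 2 in complex normed spaces is treated in \cite{VAS}.

Here we let the codimension $k=n-m$ be arbitrary, and we obtain the following.
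\begin{enumerate}
\item[(1)] {\it Every norm is within a factor $Ck^2$ of a norm that has property {\rm(b)} in codimension $k$}, see \ref{renorming}. Thus the isomorphic version of both questions has an affirmative answer in each codimension. For comparison, a Euclidean renorming may cost a factor $\sqrt n$.
\item[(2)] {\it If $N\geq N_0(k)$, every norm on $d\times N$ matrices that is invariant under right multiplication by $\bO(N)$ has property {\rm(b)} in codimension $k$}, see \ref{matrices}. This covers the operator norm, the other Schatten norms, and $\ell_\infty^d(\ell_2^N)$ for every $d$. Such spaces need be neither smooth nor strictly convex, and they may contain $\ell_\infty^d$ isometrically.
\item[(3)] {\it For every norm, if $n\geq n_0(k)$, the subspaces of codimension $k$ that admit no area contracting projector have measure at most $e^{-c(k)n}$}, see \ref{typical}.
\item[(4)] {\it For every norm, each subspace of codimension $2$ is the range of a projector that multiplies area by at most $9/8$}, see \ref{two}.
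\end{enumerate}
In the spaces of (1) and (2), the Hausdorff mass is lower semicontinuous for every $G$, problem $(\calP)$ admits a solution under the usual hypothesis on $G$, and integral minimizers are regular on a dense open set, see \ref{plateau}. The exceptional set in (3) can be nonempty whenever $2\leq k\leq n-2$, see \ref{example}. We do not settle (a) for all norms, even when $k=2$.

Our starting point is that the area density of codimension $k$ is the reciprocal of the density at the origin of the $k$ dimensional marginals of the unit ball. It is Euclidean when these marginals are Gaussian. One cannot simply invoke the central limit theorem for convex bodies \cite{KLA.07,EK}, for two reasons. First, a projector onto $W$ must be tested against every subspace $V$, however atypical. Second, the inequality to be proved is an equality at $V=W$, so that errors must be of second order in the distance from $V$ to $W$.

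In Sections 5 and 6 we deal with both points by estimating the Fourier transform in class $C^2$, using respectively convolution and symmetry. The idea of renorming by means of {\sc K. Ball}'s body of an auxiliary log concave function comes from {\sc B. Klartag}'s work on the slicing problem \cite{KLA.05}. For an arbitrary norm such estimates fail. In Section 7 we show instead that a random marginal is nearly independent of all the orthogonal marginals at once, and that the area density is smooth along an exponentially large net of directions. Busemann's theorem in codimension 1 then carries the inequality from the net to all directions, at all scales.

\section{Preliminaries}

\begin{Empty}[Conventions]
Throughout, $K$ is the unit ball of $X$ and $m=n-k\geq1$. The letters $c,C$ denote positive absolute constants that may change from line to line; dependence on parameters is indicated. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, and $\|D^j\vphi\|$ is the norm of a multilinear form. Once $X$ is given a Euclidean structure, we identify a linear map $A:X\to\R^k$ with its $k$ rows, which are vectors of $X$. We put $J(A)=\sqrt{\det AA^*}$.
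\end{Empty}

\begin{Empty}[Log concave vectors]
\label{lc}
Let $Z$ be a random vector in a $d$ dimensional Euclidean space, with an even log concave density $\rho$. We call $Z$ {\bf isotropic} if its covariance is the identity. All these properties are inherited by orthogonal projections and by normalized sums of independent copies. Let $\vphi(\xi)=\E e^{i\la\xi,Z\ra}$, a real even function. For isotropic $Z$ we shall use the following facts.
\begin{enumerate}
\item[(1)] {\it $\E|\la v,Z\ra|^q\leq(Cq|v|)^q$ for $q\geq1$}, see \cite[Chapter 2]{BGVV}. Hence $\|D^j\vphi\|\leq C$ for $j\leq4$, and isotropy gives $\|D^j\vphi\|\leq1$ for $j\leq2$.
\item[(2)] {\it $\rho\leq C_0^d$ for an absolute constant $C_0\geq1$.} This is the slicing theorem of {\sc B. Klartag} and {\sc J. Lehec} \cite{KL}.
\item[(3)] {\it $\Var\la MZ,Z\ra\leq C\log(d+1)|M|^2$ for every matrix $M$.} This follows from the Poincar\'e inequality of \cite{KLA.23}. The logarithm can now be removed \cite{BKL}, but it is harmless here.
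\item[(4)] {\it $|\vphi(\xi)|\leq(1+c|\xi|^2)^{-1/2}$.} For small $\xi$ this follows from Taylor's formula and (1). For large $\xi$ one has $|\vphi(\xi)|\leq2C_0/|\xi|$, because the one dimensional marginals have unimodal densities bounded by $C_0$. In the remaining range $\E(1\pm\cos\la\xi,Z\ra)\geq c$, by the same density bound and Chebyshev's inequality.
\end{enumerate}
We also need {\sc K. Ball}'s theorem \cite{BAL.88}, which does not require isotropy.
\begin{enumerate}
\item[(5)] {\it For each $p\geq1$, the function $x\mapsto\big(\int_0^\infty t^{p-1}\rho(tx)\,dt\big)^{-1/p}$ is a norm.}
\end{enumerate}
\end{Empty}

\begin{Empty}[Interpolation]
\label{interp}
For a function $u$ of class $C^l$ on an interval of length $\varrho$, and $i<l\leq4$, one has classically
\begin{equation*}
\sup|u^{(i)}|\leq C\big(\varrho^{-i}\sup|u|+\varrho^{l-i}\sup|u^{(l)}|\big)\,.
\end{equation*}
We draw two consequences.
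\begin{enumerate}
\item[(1)] {\it Uniform convergence together with a bound on third derivatives implies convergence in class $C^2$.}
\item[(2)] {\it Let $E$ be a subspace and $r_0\geq1$. If $|\vphi(\xi)|\leq|\xi|^{-4j}$ for all $\xi\in E$ with $|\xi|\geq r_0$, then $\|D^i(\vphi|_E)(\xi)\|\leq C|\xi|^{-j}$ for these $\xi$ and $i\leq3$.}
\end{enumerate}
For (2), take $l=4$ and segments of length $|\xi|^{-j}$ issued from $\xi$ in the directions $v\in E$ such that $\la\xi,v\ra\geq0$.
\end{Empty}

\begin{Empty}[Busemann--Hausdorff density]
\label{density}
On each $V\in\bG_m(X)$ one has $\calH^m_{\|\cdot\|}=\psi(V)\calH^m_{|\cdot|}$, where $\psi(V)=\balpha(m)/\calH^m_{|\cdot|}(K\cap V)$ and $\balpha(m)$ is the volume of the Euclidean unit ball, see \cite{BUS.47}. We say that a random vector $Z$ in $X$, with even log concave density $\rho$, {\bf represents} the norm in codimension $k$ if
\begin{equation*}
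\psi(V)\int_V\rho\,d\calH^m_{|\cdot|}\quad\text{does not depend on }V\in\bG_m(X)\,.
\end{equation*}
This condition does not involve the choice of a Euclidean structure, and we always choose the one that makes $Z$ isotropic. The uniform distribution on $K$ represents the norm in every codimension.

For surjective $A:X\to\R^k$, let $f(A)=J(A)^{-1}\int_{\ker A}\rho$ be the density of $AZ$ at the origin. We put $\Phi(A)=1/f(A)$, and $\Phi(A)=0$ if $A$ is not surjective. Thus $\Phi(A)$ is a constant multiple of $J(A)\psi(\ker A)$, and $\Phi(SA)=|\det S|\Phi(A)$ for every $k\times k$ matrix $S$. Busemann's theorem \cite{BUS.49}, applied in the common kernel of $k-1$ rows, states that
\begin{equation}
\label{eq.rows}
\text{$\Phi$ is convex in each row separately.}
\end{equation}
If $\vphi$ is integrable on the row space of $A$, Fourier inversion gives
\begin{equation}
\label{eq.fourier}
f(A)=(2\bpi)^{-k}\int_{\R^k}\vphi(A^*s)\,ds\,.
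\end{equation}
In particular, if the derivatives of $\vphi|_E$ of order at most 3 are $O(|\xi|^{-k-4})$, then $f$ is of class $C^3$ on the set of surjective maps with rows in $E$.
\end{Empty}

\begin{Empty}[Projectors]
Let $\pi$ be a linear projector onto $W\in\bG_m(X)$. We let $\jac_\pi(V)$ be the factor by which $\pi$ multiplies the $\calH^m_{\|\cdot\|}$ measure of subsets of $V\in\bG_m(X)$. We say that $\pi$ is {\bf area contracting} if $\jac_\pi\leq1$.

From now on $A_0:X\to\R^k$ denotes a map with orthonormal rows and kernel $W$. Every right inverse $R$ of $A_0$ defines a projector $\pi=\id-RA_0$ onto $W$, and
\begin{equation}
\label{eq.jac}
\jac_\pi(\ker A)=|\det AR|\,\frac{\Phi(A_0)}{\Phi(A)}\,.
\end{equation}
Indeed, for a Borel set $E\subseteq\ker A$, the sets $E+R([0,1]^k)$ and $\pi(E)+R([0,1]^k)$ have the same volume. These volumes are $\calH^m_{|\cdot|}(E)|\det AR|/J(A)$ and $\calH^m_{|\cdot|}(\pi(E))$.

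We write $H\in W^k$ when the rows of $H$ belong to $W$. In that case
\begin{equation}
\label{eq.J}
1+|H|^2\leq J(A_0+H)^2=\det(I+HH^*)\leq e^{|H|^2}.
\end{equation}
\end{Empty}

\section{Plateau problem}

We use the groups of chains $\calR_m(X,G)$ and $\calR_m^{\mathrm{loc}}(X,G)$ of \cite[\S3]{DV}. As there, $G$ is called a White group if it contains no nonconstant curve of finite length.

\begin{Definition}
Let $\gamma>0$. A subspace $W=\ker A_0$ is {\bf $\gamma$ elliptic} if $A_0$ has a right inverse $R$ such that
\begin{equation}
\label{eq.elliptic}
\frac{\Phi(A)}{\Phi(A_0)}\geq\det AR+\gamma\big(J(A)-\det AA_0^*\big)\quad\text{for every }A:X\to\R^k .
\end{equation}
The norm is {\bf smoothly elliptic in codimension $k$} if $\psi$ is of class $C^3$ on $\bG_m(X)$ and all members of $\bG_m(X)$ are $\gamma$ elliptic for one and the same $\gamma$.
\end{Definition}

One always has $J(A)\geq\det AA_0^*$, and one may change the sign of a row of $A$. Therefore \eqref{eq.jac} shows that {\it a $\gamma$ elliptic subspace is the range of an area contracting projector}.

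\begin{Theorem}
\label{plateau}
Let $G$ be a complete normed Abelian group.
\begin{enumerate}
\item[(1)] Let $\pi$ be a projector onto $W$ with $\jac_\pi\leq\lambda$. If $S,T\in\calR_m(X,G)$, $\spt S\subseteq W$ and $\partial T=\partial S$, then $\calM_H(S)\leq\lambda\calM_H(T)$.
\end{enumerate}
If the norm is smoothly elliptic in codimension $k$, then the following also hold.
\begin{enumerate}
\item[(2)] The area density extends to a norm on $\bigwedge_mX$, and $\calM_H$ is lower semicontinuous on $\calR_m(X,G)$ for flat convergence.
\item[(3)] If $G$ is locally compact and White, then $(\calP)$ admits a solution for every boundary $B$ of a member of $\calR_m(X,G)$.
\item[(4)] If $G=\mathbf Z$ and $T$ solves $(\calP)$, then a dense relatively open subset of $\spt T\smallsetminus\spt B$ is an $m$ dimensional submanifold of class $C^1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The constancy theorem gives $\pi_\#T=S$, and the area formula gives $\calM_H(\pi_\#T)\leq\lambda\calM_H(T)$.

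(2) and (3). Pull back the two oriented area forms of each $W$ by an area contracting projector $\pi$ onto $W$. The supremum of the resulting linear forms is the required norm. Moreover the Dirac mass at $\pi$ is a density contractor on $W$ in the sense of \cite[5.3]{DV}. The existence of density contractors on all $W$ implies lower semicontinuity, by \cite[5.4 and 4.4]{DV}. Lower semicontinuity implies (3), by \cite[3.6]{DV}.

(4) Let $J(A)=1$ and let $\zeta$ be the Hodge dual of the exterior product of the rows of $A$. Both determinants in \eqref{eq.elliptic} are linear forms in $\zeta$, so their integrals over a current depend only on its boundary. Let $S$ be a positively oriented integral chain in $W$, and let $\partial S'=\partial S$. Integrating \eqref{eq.elliptic} over $S'$ yields
\begin{equation*}
\calM_H(S')-\calM_H(S)\geq\gamma\psi(W)\big(\mathbf M(S')-\mathbf M(S)\big)\,,
\end{equation*}
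where $\mathbf M$ is the Euclidean mass. Thus $\psi$ is a positive elliptic parametric integrand of class 3. The conclusion is then {\sc F.J. Almgren}'s regularity theorem, see \cite{ALM} and \cite[5.1.2 and 5.3.14--5.3.17]{GMT}.
\end{proof}

\section{A general criterion for area contraction}

In this section $Z$ is any vector representing the norm in codimension $k$.

\begin{Lemma}
\label{local}
Let $W=\ker A_0$, $0<b\leq1/3$, $0<\kappa\leq1$ and $L\in W^k$. Assume that
\begin{enumerate}
\item[(A)] $\Phi(A)\geq3b\,\Phi(A_0)J(A)$ for every $A$;
\item[(B)] $\Phi(A_0+H)\geq\Phi(A_0)\big(1+\la L,H\ra+\kappa|H|^2\big)$ whenever $H\in W^k$ and $|H|\leq1/b$;
\item[(C)] $|L|\leq\frac12\min\{b,\sqrt\kappa\}$.
\end{enumerate}
It follows that $W$ is $\gamma$ elliptic with $\gamma=b\kappa/2$.
\end{Lemma}

\begin{proof}
Let $R=(A_0+L)^*$, a right inverse of $A_0$. The squared distance between the exterior product of the rows of $A_0+L$ and that of the rows of $A_0$ is $\det(I+LL^*)-1\leq4|L|^2\leq b^2$. Therefore $\det AR\leq\det AA_0^*+bJ(A)$.

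If $\det AA_0^*\leq bJ(A)$, then (A) gives
\begin{equation*}
\frac{\Phi(A)}{\Phi(A_0)}-\det AR\geq bJ(A)\geq\frac b2\big(J(A)-\det AA_0^*\big)\,.
\end{equation*}

Otherwise we multiply $A$ on the left by $(AA_0^*)^{-1}$, which does not affect \eqref{eq.elliptic}. Then $A=A_0+H$ with $H\in W^k$ and $|H|\leq J(A)<1/b$. The sum of the singular values of $HL^*$ is at most $\nu=|H||L|\leq1/2$. Hence
\begin{equation*}
\det AR=\det(I+HL^*)\leq1+\la L,H\ra+\sum_{j\geq2}\frac{\nu^j}{j!}\leq1+\la L,H\ra+\frac\kappa4|H|^2 .
\end{equation*}
By \eqref{eq.J} we also have $J(A)-1\leq J(A)\log J(A)\leq|H|^2/(2b)$. Now \eqref{eq.elliptic} follows from (B).
\end{proof}

We measure the distance from $Z$ to a Gaussian vector as follows. Let $Q(\xi)=e^{|\xi|^2/2}\vphi(\xi)$, let $a_k=\int_0^\infty r^{k-1}e^{-r^2/2}dr$, and define
\begin{equation*}
\Delta_k(Z)=\frac1{a_k}\int_0^\infty r^{k-1}e^{-r^2/2}\max_{|\xi|=r}\sum_{j=0}^2r^j\|D^j(Q-1)(\xi)\|\,dr\,.
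\end{equation*}

\begin{Theorem}
\label{criterion}
There exists an absolute constant $\Delta_*>0$ with the following property. If $\Delta_k(Z)\leq\Delta_*$, then every subspace of codimension $k$ is $1/64$ elliptic.
\end{Theorem}

\begin{proof}
Abbreviate $\Delta=\Delta_k(Z)$. For unit vectors $\xi$ put
\begin{equation*}
g(\xi)=\frac1{a_k}\int_0^\infty r^{k-1}e^{-r^2/2}Q(r\xi)\,dr\,.
\end{equation*}
Along great circles, $g-1$ and its first two derivatives are bounded by $\Delta$. Hence, for unit vectors $\xi$ and $\xi'$,
\begin{equation}
\label{eq.taylor}
|g(\xi')-g(\xi)-\la\nabla g(\xi),\xi'-\xi\ra|\leq C\Delta|\xi'-\xi|^2 .
\end{equation}
In polar coordinates, \eqref{eq.fourier} reads $\Phi(A)=(2\bpi)^{k/2}J(A)/u(A)$. Here $u(A)$ is the average of $g(A^*(AA^*)^{-1/2}s)$ over the unit vectors $s\in\R^k$. Since $|u-1|\leq\Delta$, condition \ref{local}(A) holds with $b=1/4$.

Let $A=A_0+H$ with $H\in W^k$ and $|H|\leq4$. For unit $s$,
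\begin{equation*}
\big|A^*(AA^*)^{-1/2}s-A_0^*s-H^*s\big|=\big|s-(I+HH^*)^{1/2}s\big|\leq|H|^2/2\,.
\end{equation*}
We average \eqref{eq.taylor} with $\xi=A_0^*s$ and $\xi'=A^*(AA^*)^{-1/2}s$. This provides $L\in W^k$, independent of $H$, such that $|L|\leq C\Delta$ and
\begin{equation*}
\frac{u(A_0)}{u(A)}\geq2-\frac{u(A)}{u(A_0)}\geq1+\la L,H\ra-C\Delta|H|^2 .
\end{equation*}
Moreover $J(A)\geq\sqrt{1+|H|^2}\geq1+|H|^2/6$. Multiplying the two inequalities, we obtain \ref{local}(B) and (C) with $\kappa=1/8$, provided $\Delta_*$ is small enough.
\end{proof}

\section{Renorming an arbitrary space}

\begin{Theorem}
\label{renorming}
Let $(X,\|\cdot\|)$ be a finite dimensional normed space and $1\leq k<\dim X$. There exists a norm $\|\cdot\|'$ on $X$ which is smoothly elliptic in codimension $k$, is invariant under the linear isometries of $\|\cdot\|$, and satisfies
\begin{equation*}
\|x\|\leq\|x\|'\leq Ck^2\|x\|\quad\text{for every }x\in X\,.
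\end{equation*}
\end{Theorem}

\begin{proof}
If $n<2k$, a multiple of the Euclidean norm of John's ellipsoid will do. We thus assume that $m\geq n/2$. Let $p=k+8$ and $\ell=(\Lambda p)^2$, where $\Lambda$ is a large absolute integer to be chosen. Let $Z_1,\ldots,Z_\ell$ be independent and uniformly distributed in $K$, and let $\rho_\ell$ be the density of their sum. By \ref{lc}(5),
\begin{equation*}
\|x\|'=\left(\frac m{\rho_\ell(0)}\int_0^\infty t^{m-1}\rho_\ell(tx)\,dt\right)^{-1/m}
\end{equation*}
is a norm, and it has the stated invariance. Let $K'$ be its unit ball.

{\it Distortion.} The function $\rho_\ell$ vanishes outside $\ell K$ and is maximal at 0, so $K'\subseteq\ell K$. Up to a constant factor, $\rho_\ell(x)$ is the volume of the $(\ell-1)n$ dimensional set
\begin{equation*}
P_x=K^\ell\cap\{z:z_1+\cdots+z_\ell=x\}\,.
\end{equation*}
If $x\in K$ then $P_x\supseteq(1-1/\ell)P_0+(x/\ell,\ldots,x/\ell)$, whence $\rho_\ell(x)\geq e^{-n}\rho_\ell(0)$. Therefore $K'\supseteq e^{-n/m}K\supseteq e^{-2}K$. The norm $\ell\|\cdot\|'$ thus satisfies the required inequalities, and it remains to show that $\|\cdot\|'$ is smoothly elliptic.

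{\it Representation.} Integration in polar coordinates gives $\calH^m_{|\cdot|}(K'\cap V)=\rho_\ell(0)^{-1}\int_V\rho_\ell$ for every $V\in\bG_m(X)$. Consequently $Z=(Z_1+\cdots+Z_\ell)/\sqrt\ell$ represents $\|\cdot\|'$ in codimension $k$. The vectors $Z$ and $Z_1$ are isotropic for the same Euclidean structure. Their characteristic functions are related by $\vphi(\xi)=\vphi_1(\xi/\sqrt\ell)^\ell$. By \ref{lc}(1) and (4),
\begin{equation}
\label{eq.power}
\|D^j\vphi(\xi)\|\leq C\ell^{j/2}\big(1+c|\xi|^2/\ell\big)^{-\ell/4},\qquad j\leq3\,.
\end{equation}
In particular the density of $\|\cdot\|'$ is of class $C^3$, by \ref{density}. We now estimate $\Delta_k(Z)$, writing $r=|\xi|$.

{\it The range $r\leq\ell^{1/4}$.} On the Euclidean unit ball one has $\vphi_1\geq1/2$. There the function $w(\eta)=\log\vphi_1(\eta)+|\eta|^2/2$ satisfies $\|D^4w\|\leq C$, and its derivatives of order at most 3 vanish at 0. Now $Q=e^\chi$ with $\chi(\xi)=\ell w(\xi/\sqrt\ell)$, and $r^j\|D^j\chi\|\leq Cr^4/\ell\leq C$ for $j\leq2$. Thus $r^j\|D^j(Q-1)\|\leq Cr^4/\ell$. This range contributes at most $Ck(k+2)/\ell\leq C\Lambda^{-2}$ to $\Delta_k(Z)$.

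{\it The range $r>\ell^{1/4}$.} As $\ell/4\geq p$, we have
\begin{equation*}
(1+cr^2/\ell)^{-\ell/4}\leq\big(1+cr^2/(4p)\big)^{-p}\leq(Cp/r^2)^p .
\end{equation*}
Also $e^{-r^2/2}\leq(2p/r^2)^p$ and $\ell\leq r^4$. It thus follows from \eqref{eq.power} that, for $j\leq2$,
\begin{equation*}
e^{-r^2/2}r^j\|D^j(Q-1)\|\leq Cr^8(Cp/r^2)^p .
\end{equation*}
Stirling's formula gives $a_k\geq(cp)^{p/2}$. Since $k+7-2p=-p-1$, this range contributes at most
\begin{equation*}
a_k^{-1}(Cp)^p\ell^{-p/4}\leq\big(C/\sqrt\Lambda\big)^p .
\end{equation*}

If $\Lambda$ is large enough then $\Delta_k(Z)\leq\Delta_*$, and \ref{criterion} applies.
\end{proof}

\section{Spaces of matrices}

\begin{Theorem}
\label{matrices}
For each $k$ there exists $N_0(k)$ with the following property. Assume that
\begin{enumerate}
\item[(A)] $X$ is the space of real $d\times N$ matrices, with $d\geq1$ and $N\geq N_0(k)$;
\item[(B)] $\|xU\|=\|x\|$ for every $x\in X$ and every $U\in\bO(N)$.
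\end{enumerate}
It follows that $\|\cdot\|$ is smoothly elliptic in codimension $k$.
\end{Theorem}

Unitarily invariant norms on complex $N\times N$ matrices correspond to $d=2N$.

\begin{proof}
Let $Z$ be uniformly distributed in $K$. By (B), its columns are uncorrelated and have a common covariance. After a left multiplication we may therefore assume that $Z$ is isotropic for the Hilbert--Schmidt structure.

Fix $\xi\in X$ with $|\xi|=1$. Every symmetric matrix is orthogonally conjugate to one with constant diagonal, and $\vphi(r\xi U)=\vphi(r\xi)$. We may thus assume that all columns $\xi_1,\ldots,\xi_N$ have length $N^{-1/2}$. Let $p=\lfloor N/2\rfloor$. For $l=1,\ldots,p$ define the complex random variable
\begin{equation*}
\zeta_l=\sqrt{N/2}\,\sum_{a=1}^d(\xi_{a,2l-1}-i\xi_{a,2l})(Z_{a,2l-1}+iZ_{a,2l})\,.
\end{equation*}
The real and imaginary parts of the $\zeta_l$ are orthonormal linear functionals of $Z$. Hence $\zeta=(\zeta_1,\ldots,\zeta_p)$ is isotropic and log concave in $\R^{2p}$. Furthermore
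\begin{equation*}
\la\xi,Z\ra=\sqrt{2/N}\,\sum_l\operatorname{Re}\zeta_l+Y\,,
\end{equation*}
where $Y=0$ if $N$ is even and $Y=\la\xi_N,Z_N\ra$ if $N$ is odd. A rotation of the columns $2l-1$ and $2l$ preserves the law of $Z$. It multiplies $\zeta_l$ by a number of modulus 1, and it leaves $Y$ and the other $\zeta_{l'}$ unchanged. Averaging over these rotations gives
\begin{equation}
\label{eq.bessel}
\vphi(r\xi)=\E\Big[e^{irY}\prod_{l=1}^p\beta(s|\zeta_l|)\Big],\qquad s=r\sqrt{2/N}\,,
\end{equation}
where $\beta$ is the Bessel function of order 0. We recall that $|\beta(t)-e^{-t^2/4}|\leq Ct^4$ and $|\beta(t)|\leq(1+ct^2)^{-1/4}$.

{\it Bounded frequencies.} The product in \eqref{eq.bessel} differs from $e^{-r^2|\zeta|^2/(2N)}$ by at most $Cs^4\sum_l|\zeta_l|^4$. Using \ref{lc}(1), \ref{lc}(3) in $\R^{2p}$, and $\E|Y|\leq N^{-1/2}$, we obtain
\begin{equation}
\label{eq.low}
\big|\vphi(r\xi)-e^{-r^2/2}\big|\leq C(1+r^4)\sqrt{N^{-1}\log N}\,.
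\end{equation}

{\it Large frequencies.} Let $q=8(k+5)$ and $\nu=\lfloor p/q\rfloor$, and let $N$ be so large that $\nu\geq q$. Choose disjoint sets $I_1,\ldots,I_q\subseteq\{1,\ldots,p\}$ of cardinality $\nu$, and put $S_a^2=\nu^{-1}\sum_{l\in I_a}|\zeta_l|^2$. Then
\begin{equation*}
\prod_{l\in I_a}|\beta(s|\zeta_l|)|\leq(cs^2\nu S_a^2)^{-1/4}\leq C(k)(rS_a)^{-1/2}.
\end{equation*}
By \ref{lc}(2) in $\R^{2\nu}$, we have $\Prob(S_a\leq t)\leq(Ct)^{2\nu}$. Hence $\E S_a^{-q/2}\leq C(k)$. H\"older's inequality in \eqref{eq.bessel} now yields $|\vphi(r\xi)|\leq C(k)r^{-4(k+5)}$.

These bounds are uniform in $\xi$, in $d$ and in the norm. By \ref{interp}(2),
\begin{equation*}
\|D^j\vphi(r\xi)\|\leq C(k)(1+r)^{-k-9/2},\qquad j\leq3\,.
\end{equation*}
In particular $\psi$ is of class $C^3$, and the integrand defining $\Delta_k(Z)$ is bounded by $C(k)(1+r)^{-3/2}$. By \eqref{eq.low} and \ref{interp}(1), this integrand tends to 0 for each $r$ as $N\to\infty$, uniformly in $d$ and in the norm. Therefore $\Delta_k(Z)\leq\Delta_*$ when $N\geq N_0(k)$, and \ref{criterion} applies.
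\end{proof}

\section{Typical subspaces of an arbitrary space}

In this section the norm is arbitrary and $Z$ is uniformly distributed in $K$. Probabilities on Grassmannians refer to the Euclidean structure in which $Z$ is isotropic.

\begin{Theorem}
\label{typical}
For each $k$ there exist $n_0(k)$, $c(k)>0$ and $\gamma(k)>0$ with the following property. In every normed space of dimension $n\geq n_0(k)$, a random subspace $W$ of codimension $k$ is $\gamma(k)$ elliptic with probability at least $1-e^{-c(k)n}$. Such a subspace is the range of an area contracting projector, and the $m$ dimensional chains it contains minimize the Hausdorff mass for every group of coefficients.
\end{Theorem}

We start with a deterministic criterion. By an {\bf $\eta$ net} of $W$ we mean a finite subset of the Euclidean unit ball of $W$ that contains 0 and comes within distance $\eta$ of each point of that ball. If $\eta\leq1/2$, its convex hull contains the ball of radius $1/2$.

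\begin{Proposition}
\label{net}
For each $k$ there exist $\eta,\gamma\in(0,1)$, and for each $r_0\geq1$ there then exists $\veps>0$, with the following property. Let $W$ have codimension $k$, let $\calN$ be an $\eta$ net of $W$, and assume that
\begin{enumerate}
\item[(A)] $|\vphi(\theta+w)-e^{-|\theta|^2/2}\vphi(w)|\leq\veps$ whenever $\theta\in W^\perp$, $w\in W$ and $|\theta|,|w|\leq1/\veps$;
\item[(B)] $|\vphi(\xi)|\leq|\xi|^{-4(k+4)}$ whenever $|\xi|\geq r_0$ and $\xi\in W^\perp+\rmspan\{h_1,\ldots,h_k\}$ for some $h_1,\ldots,h_k\in\calN$.
\end{enumerate}
It follows that $W$ is $\gamma$ elliptic.
\end{Proposition}

\begin{proof}
For $H\in W^k$ define
\begin{equation*}
F(H)=(2\bpi)^{k/2}f(A_0+H)\,,\qquad F_0(H)=\E e^{-|HZ|^2/2}.
\end{equation*}

{\it Choice of constants.} Let $b=\frac16C_0^{-k}(2\bpi)^{-k/2}$ and $t_0=8/b$. There are $0<c_1\leq1\leq C_1$, depending only on $k$, such that
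\begin{equation}
\label{eq.model}
c_1|H|^2\leq\frac1{F_0(H)}-1\leq C_1|H|^2\quad\text{whenever }|H|\leq t_0\sqrt k\,.
\end{equation}
The upper bound follows from Jensen's inequality, which gives $F_0(H)\geq e^{-|H|^2/2}$. For the lower bound, $\E|HZ|^4\leq C|H|^4$ by \ref{lc}(1). The Paley--Zygmund inequality then gives $1-F_0(H)\geq c(1-e^{-|H|^2/4})$. We fix $\eta$, and a number $\delta>0$, so that
\begin{equation*}
\eta\sqrt k\leq\frac1{16}\,,\qquad\big((1+4\eta)^k-1\big)(C_1k+1)\leq\frac{c_1}{1024}\,,\qquad\delta\leq\frac{bc_1}{512\sqrt k}\,.
\end{equation*}

{\it Along the net.} Let $H\in\calN^k$ and $|t|\leq t_0$. By (B) and \eqref{eq.fourier},
\begin{align*}
F(tH)&=(2\bpi)^{-k/2}\int_{\R^k}\vphi(A_0^*s+tH^*s)\,ds\,,\\
F_0(tH)&=(2\bpi)^{-k/2}\int_{\R^k}e^{-|s|^2/2}\vphi(tH^*s)\,ds\,.
\end{align*}
Note that $|A_0^*s+tH^*s|\geq|s|$. By \ref{interp}(2), the first three derivatives in $t$ of both functions are bounded by $C(k,r_0)$. Let $r_0\leq r\leq(\veps t_0\sqrt k)^{-1}$. Using (A) for $|s|\leq r$ and (B) for $|s|>r$, we find
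\begin{equation*}
|F(tH)-F_0(tH)|\leq C(k)(\veps r^k+r^{-1})\,.
\end{equation*}
In view of \ref{interp}(1) and \eqref{eq.model}, we can choose $\veps$, depending only on $k$ and $r_0$, so that $F(0)\geq1/2$ and the function
\begin{equation}
\label{eq.diff}
t\mapsto\frac{F(0)}{F(tH)}-\frac1{F_0(tH)}
\end{equation}
has its first two derivatives bounded by $\delta$ on $[-t_0,t_0]$. By \ref{lc}(2) we have $\Phi(A)\geq C_0^{-k}J(A)$ for every $A$. As $\Phi(A_0)\leq2(2\bpi)^{k/2}$, condition \ref{local}(A) holds.

{\it The linear term.} By \eqref{eq.rows}, the function $F(0)/F(H)=\Phi(A_0+H)/\Phi(A_0)$ is convex in each row of $H$. Let $l_i\in W$ be a subgradient at 0 with respect to the $i^{th}$ row, and let $L$ have rows $l_1,\ldots,l_k$.

Let $H\in\calN^k$. By (B), \ref{interp}(2) and \ref{density}, the restriction of $F$ to the maps with rows in $\rmspan\{h_1,\ldots,h_k\}$ is differentiable. Since $F_0$ is even, the derivative of \eqref{eq.diff} at 0 therefore equals $\la L,H\ra$. Taking $H$ with one nonzero row, we see that $|\la l_i,h\ra|\leq\delta$ for all $h\in\calN$. Thus $|L|\leq2\delta\sqrt k$, which gives \ref{local}(C) with $\kappa=c_1/16$.

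Now put
\begin{equation*}
\Psi(H)=\frac{F(0)}{F(H)}-1-\la L,H\ra\,.
\end{equation*}
Taylor's formula for \eqref{eq.diff}, together with \eqref{eq.model}, shows that
\begin{equation}
\label{eq.onnet}
c_1|H'|^2-\delta t^2\leq\Psi(H')\leq(C_1k+1)t^2\quad\text{whenever }H'\in t\calN^k,\ 0<t\leq t_0\,.
\end{equation}

{\it Away from the net.} Let $H\in W^k$ with $0<|H|\leq1/b$. Put $t=8|H|$ and $M=(C_1k+1)t^2$. The function $M-\Psi$ is concave in each row and is nonnegative on $t\calN^k$. It is therefore nonnegative whenever all rows have length at most $t/2$.

Choose $H'\in t\calN^k$ whose rows satisfy $|h_i'-h_i|\leq\eta t$. Then $|H'|\geq t/16$, so \eqref{eq.onnet} gives $\Psi(H')\geq c_1t^2/512$. The vectors $p_i=h_i'+(h_i'-h_i)/(4\eta)$ have length at most $t/2$, and
\begin{equation*}
h_i'=\frac{h_i+4\eta p_i}{1+4\eta}\,.
\end{equation*}
Hence, by concavity, replacing the row $h_i'$ with $h_i$ multiplies $M-\Psi$ by at most $1+4\eta$. After $k$ replacements we obtain $M-\Psi(H)\leq(1+4\eta)^k(M-\Psi(H'))$. Consequently
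\begin{equation*}
\Psi(H)\geq\Psi(H')-\big((1+4\eta)^k-1\big)M\geq\frac{c_1t^2}{1024}=\kappa|H|^2 .
\end{equation*}
This is \ref{local}(B), and the conclusion follows.
\end{proof}

It is essential that $\eta$ does not depend on $r_0$. The next result will allow us to choose $r_0$ so as to outweigh the cardinality of the net.

\begin{Lemma}
\label{decay}
Let $d,j\geq1$ be integers, let $n\geq16d(j+1)$, and let $r_0\geq1$. The probability that a random $E\in\bG_d(X)$ contains a point $\xi$ with $|\xi|\geq r_0$ and $|\vphi(\xi)|>|\xi|^{-j}$ is at most $\big(C(d,j)/\sqrt{r_0}\big)^n$.
\end{Lemma}

\begin{proof}
Let $p=\lfloor n/(8j)\rfloor$ and $I(E)=\int_E\vphi(\xi)^{2p}|\xi|^{n-d}d\xi$. The number $(2\bpi)^{-n}\int_X\vphi^{2p}$ is the density at 0 of a sum of $2p$ independent copies of $Z$. By \ref{lc}(2) it is at most $(C_0/\sqrt{2p})^n$. Using polar coordinates and $\balpha(n)\geq(2/\sqrt n)^n$, we find that the mean value of $I(E)$ is
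\begin{equation*}
\frac{d\balpha(d)}{n\balpha(n)}\int_X\vphi^{2p}\leq C(d,j)^n .
\end{equation*}

Suppose that $\xi\in E$ is as in the statement, and let $r=|\xi|$. Consider the ball of $E$ with center $\xi$ and radius $r^{-j}/2$. Its points have length at least $r/2$. Since $\vphi$ is 1 Lipschitz, $|\vphi|\geq r^{-j}/2$ there. Therefore
\begin{equation*}
I(E)\geq\balpha(d)(r^{-j}/2)^{d+2p}(r/2)^{n-d}\geq\balpha(d)4^{-n}r_0^{n/2}.
\end{equation*}
Markov's inequality completes the proof.
\end{proof}

For hypothesis (A) we need a bound on Gaussian tensors. Estimates of this kind are due to {\sc R. Lata{\l}a} \cite{LAT}. We include a short proof, which follows the entropy method of {\sc I. Aden-Ali} \cite{ADE}.

\begin{Lemma}
\label{tensor}
Let $e_1,\ldots,e_n$ be an orthonormal basis of $X$, and let $\Theta:X^q\to X$ be symmetric and multilinear. Assume that $\sum_i|\Theta(e_i,v_2,\ldots,v_q)|^2\leq\Lambda^2$ whenever $|v_2|,\ldots,|v_q|\leq1$. If $\Gamma$ is a standard Gaussian vector in $X$, then
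\begin{equation*}
\E\sup_{|v|\leq1}\la\Gamma,\Theta(v,\ldots,v)\ra\leq\sqrt{q2^q}\,\Lambda\,n^{\frac12-\frac1{2q}}.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $\sigma^2=n^{-1+1/q}$. For $|v|\leq1$, let $\mu_v$ be the Gaussian measure on $X^q$ with mean $(v,\ldots,v)$ and covariance $\sigma^2\id$. Its relative entropy with respect to $\mu_0$ is at most $q/(2\sigma^2)$. By multilinearity $\int\Theta\,d\mu_v=\Theta(v,\ldots,v)$, and
\begin{equation*}
\int|\Theta|^2d\mu_v\leq\Lambda^2+\Lambda^2\sum_{j=1}^q\binom qj\sigma^{2j}n^{j-1}\leq2^q\Lambda^2 .
\end{equation*}
Given $\lambda>0$, put $Y=\lambda\la\Gamma,\Theta\ra-\lambda^2|\Theta|^2/2$. The entropy inequality yields, for all $v$ at once,
\begin{equation*}
\lambda\la\Gamma,\Theta(v,\ldots,v)\ra-2^{q-1}\lambda^2\Lambda^2\leq\int Y\,d\mu_v\leq\frac q{2\sigma^2}+\log\int e^Yd\mu_0\,.
\end{equation*}
Since $\E e^Y=1$ at each point of $X^q$, the last term has nonpositive expectation. It remains to take the supremum over $v$, to take expectations, and to optimize in $\lambda$.
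\end{proof}

\begin{Proposition}
\label{independence}
Let $k\geq1$, $\veps>0$ and $n\geq n_0(k,\veps)$. A random subspace $W$ of codimension $k$ satisfies \ref{net}{\rm(A)} with probability at least $1-e^{-c(k,\veps)n}$.
\end{Proposition}

\begin{proof}
We measure the defect in Stein's Gaussian integration by parts formula. For $q\geq1$ and $v_1,\ldots,v_q\in X$, let $U_l=\la v_l,Z\ra$ and define
\begin{equation*}
\Theta_q(v_1,\ldots,v_q)=\E\Big[Z\prod_lU_l\Big]-\sum_lv_l\,\E\prod_{l'\neq l}U_{l'}\,.
\end{equation*}
For every linear map $M:X\to X$,
\begin{multline*}
\sum_i\la Me_i,\Theta_q(e_i,v_2,\ldots,v_q)\ra\\
=\E\Big[\big(\la MZ,Z\ra-\tr M\big)\prod_{l\geq2}U_l\Big]-\sum_{l\geq2}\E\Big[\la MZ,v_l\ra\prod_{l'\neq1,l}U_{l'}\Big].
\end{multline*}
If all $|v_l|\leq1$, then by \ref{lc}(1) and (3) this is at most $C(q)\sqrt{\log n}\,|M|$. Hence \ref{tensor} applies to $\pm\Theta_q$ with $\Lambda=C(q)\sqrt{\log n}$.

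Consider the seminorm $\tau_q(\theta)=\sup_{|v|\leq1}|\la\theta,\Theta_q(v,\ldots,v)\ra|$. By the above, its mean value on the unit sphere is at most $C(q)n^{-1/(2q)}\sqrt{\log n}$. By \ref{lc}(1), its Lipschitz constant is at most $C(q)$. Fix $q_0$ and $\delta>0$, and apply L\'evy's concentration inequality to each vector of a random orthonormal basis of $W^\perp$. For $n$ large we obtain, with probability at least $1-e^{-c(k,q_0,\delta)n}$,
\begin{equation}
\label{eq.stein}
\tau_q(\theta)\leq\delta\quad\text{for all }q\leq q_0\text{ and all unit }\theta\in W^\perp .
\end{equation}

It remains to choose $q_0$ and $\delta$, depending only on $\veps$, so that \eqref{eq.stein} implies \ref{net}(A). For unit vectors $\theta\in W^\perp$ and $v\in X$, define
\begin{equation*}
\chi(z)=\E\Big[\big(i\la\theta,Z\ra+z\la\theta,v\ra\big)e^{iz\la v,Z\ra}\Big]=\sum_{q\geq1}\frac{i^{q+1}z^q}{q!}\la\theta,\Theta_q(v,\ldots,v)\ra\,.
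\end{equation*}
By \ref{lc}(1), $|\chi(z)|\leq C(1+|z|)$ in the strip $|\operatorname{Im}z|<c$. The holomorphic functions obeying this bound form a compact family, by Montel's theorem. Consequently there are $q_0$ and $\delta$, depending only on $\veps$, such that \eqref{eq.stein} forces $|\chi|\leq\veps^2$ on $[0,2/\veps]$. As $v$ is arbitrary, this means that
\begin{equation*}
|\partial_\theta\vphi(\xi)+\la\theta,\xi\ra\vphi(\xi)|\leq\veps^2\quad\text{whenever }|\xi|\leq2/\veps\,.
\end{equation*}
Let $w\in W$ with $|w|\leq1/\veps$, and put $y(s)=\vphi(s\theta+w)$. Then $|y'(s)+sy(s)|\leq\veps^2$ for $0\leq s\leq1/\veps$. Integrating the derivative of $e^{s^2/2}y(s)$ gives $|y(s)-e^{-s^2/2}y(0)|\leq\veps^2s\leq\veps$.
\end{proof}

\begin{proof}[Proof of \ref{typical}]
Let $\eta$ be given by \ref{net}. Fix a subspace $W_0$ of codimension $k$ and an $\eta$ net $\calN_0$ of $W_0$ with at most $(3/\eta)^n$ members. For each $(h_1,\ldots,h_k)\in\calN_0^k$, fix a subspace of dimension $2k$ containing $W_0^\perp$ and the $h_i$. Let $U$ be uniformly distributed in the orthogonal group of $X$, and put $W=UW_0$ and $\calN=U\calN_0$.

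The image by $U$ of each of the fixed subspaces is uniformly distributed in $\bG_{2k}(X)$. By \ref{decay}, hypothesis \ref{net}(B) fails with probability at most
\begin{equation*}
(3/\eta)^{kn}\big(C(k)/\sqrt{r_0}\big)^n .
\end{equation*}
We choose $r_0=r_0(k)$ so that this is at most $e^{-n}$. We then take the corresponding $\veps$ from \ref{net}, and we apply \ref{independence}. The last assertion of the theorem follows from \ref{plateau}(1).
\end{proof}

\section{Subspaces of codimension 2}

When $k=2$ we can also bound the defect of the exceptional subspaces. We first prove a planar lemma by the method of shadow systems, as used by {\sc S. Campi} and {\sc P. Gronchi} \cite{CG}. In this section $|D|$ denotes the Euclidean area of a planar set $D$.

\begin{Lemma}
\label{centroid}
For every symmetric convex body $D$ in a plane, there is a Euclidean structure in which $|D|=4$ and $\frac1{|D|}\int_D|\la u,x\ra|\,dx\leq\frac12$ for all unit vectors $u$.
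\end{Lemma}

\begin{proof}
The average in the statement is the support function of the centroid body
\begin{equation*}
\Gamma D=\Big\{\frac1{|D|}\int_D\chi(x)x\,dx:|\chi|\leq1\Big\}.
\end{equation*}
Let $a(D)$ be the least area of a centered ellipse containing $\Gamma D$. We must show that $a(D)\leq\bpi|D|/16$, and we may assume that $D$ is a polygon. For the square $[-1,1]^2$ and a unit vector with $u_1\geq u_2\geq0$, the support function equals $u_1/3+1/(6u_1)\leq1/2$. This settles the case of parallelograms.

Suppose that $D$ has more than four vertices. Move one vertex in the direction $e$ of the chord joining its neighbors, and move the opposite vertex symmetrically. We obtain polygons $D_t=\{x+t\beta(x)e:x\in D\}$, where the map $x\mapsto x+t\beta(x)e$ shears two triangles, fixes the rest of $D$, and preserves area. These polygons are convex for $t$ in a compact interval containing 0. At both ends of this interval they have fewer vertices than $D$.

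A change of variables shows that $\Gamma D_t=\{x+t\lambda e:(x,\lambda)\in P\}$ for a compact set $P$ independent of $t$. By John's theorem, $a(D_t)$ is the maximum of $2\bpi\big(\det\int x\otimes x\,d\mu\big)^{1/2}$ over the probability measures $\mu$ on $\Gamma D_t$. Equivalently,
\begin{equation*}
a(D_t)=\sqrt2\,\bpi\max_\mu\Big(\iint\det(x+t\lambda e,x'+t\lambda'e)^2\,d\mu(x,\lambda)\,d\mu(x',\lambda')\Big)^{1/2},
\end{equation*}
where $\mu$ now ranges over the probability measures on $P$. The determinant is affine in $t$, so $a(D_t)$ is convex in $t$. We conclude by induction on the number of vertices.
\end{proof}

\begin{Theorem}
\label{two}
Every subspace $W$ of codimension $2$ in a finite dimensional normed space is the range of a projector $\pi$ with $\jac_\pi\leq9/8$. In particular, flat chains of codimension $2$ contained in a subspace of their own dimension minimize the Hausdorff mass up to the factor $9/8$, for every group of coefficients.
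\end{Theorem}

\begin{proof}
By the Hahn--Banach theorem we may assume that $m\geq2$. We first suppose that $\nu=\|\cdot\|$ is of class $C^1$ away from 0.

{\it The normal projector.} Let $\pi$ be a projector onto $W$ and let $S:W\to X$ be linear. For small $t$,
\begin{equation*}
\jac_\pi\big((\id+tS)W\big)=\det(\id+t\pi S)\,\frac{\int_We^{-\nu(x+tSx)}dx}{\int_We^{-\nu(x)}dx}\,.
\end{equation*}
Thus $\jac_\pi$ is stationary at $W$ if and only if
\begin{equation*}
\tr(\pi S)=\frac{\int_WD\nu(x)(Sx)\,e^{-\nu(x)}dx}{\int_We^{-\nu(x)}dx}\quad\text{for every }S\,.
\end{equation*}
This formula defines a unique linear map $\pi:X\to W$. It is a projector, because the right hand side equals $\tr S$ when $S$ takes its values in $W$, by integration by parts. We call it the normal projector. Since $D\nu(x)(Sx)\leq\|Sx\|$, polar coordinates give
\begin{equation}
\label{eq.trace}
\tr(\pi S)\leq\frac{m+1}{\calH^m_{|\cdot|}(K\cap W)}\int_{K\cap W}\|Sx\|\,dx\,.
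\end{equation}
We now fix $V\in\bG_m(X)$ and show that $\jac_\pi(V)\leq9/8$.

{\it The case $m=2$.} Give $W$ the Euclidean structure that \ref{centroid} associates with $K\cap W$. Every normed plane embeds isometrically in $L_1$. By a theorem of {\sc D.R. Lewis} \cite{LEW}, there are thus a Euclidean structure on $V$ and a measure $\mu$ on its unit circle such that
\begin{equation*}
\|y\|=\int|\la u,y\ra|\,d\mu(u)\quad\text{and}\quad\int u\otimes u\,d\mu(u)=\id\,.
\end{equation*}
In particular $\mu$ has total mass 2. The Brascamp--Lieb inequality, in the form given by {\sc K. Ball} \cite{BAL.91}, yields $\int_Ve^{-\|y\|}dy\leq4$, that is, $|K\cap V|\leq2$.

For every Euclidean isometry $S:W\to V$, we infer from \eqref{eq.trace} that $\tr(\pi S)\leq3\cdot2\cdot\frac12=3$. The sum of the singular values of $\pi|_V$ is therefore at most 3, and their product is at most $9/4$. Hence
\begin{equation*}
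\jac_\pi(V)\leq\frac94\cdot\frac{|K\cap V|}{|K\cap W|}\leq\frac98\,.
\end{equation*}

{\it The case $m>2$.} Choose a subspace $Y\subseteq V\cap W$ of dimension $m-2$. The marginal of $e^{-\nu}$ on $X/Y$ is log concave. By \ref{lc}(5), the formula
\begin{equation*}
\bar\nu(x)^{-2}=\int_0^\infty\!\!\int_Yte^{-\nu(tx+y)}\,dy\,dt=(m-1)!\int_Y\nu(x+y)^{-m}dy
\end{equation*}
defines a norm on $X/Y$, which is of class $C^1$ away from 0. Let $V'\in\bG_m(X)$ contain $Y$. The area of the unit disk of $V'/Y$ is proportional to $\int_{V'}e^{-\nu}$, hence to $\calH^m_{|\cdot|}(K\cap V')$.

As $\pi$ fixes $Y$, it induces a projector $\bar\pi$ of $X/Y$ onto $W/Y$. By the preceding remark, $\jac_{\bar\pi}(V'/Y)=\jac_\pi(V')$. In particular $\jac_{\bar\pi}$ is stationary at $W/Y$, so $\bar\pi$ is the normal projector for $\bar\nu$. The previous case now gives $\jac_\pi(V)\leq9/8$.

Finally, \eqref{eq.trace} applied to maps $S$ of rank one shows that normal projectors have norm at most $m+1$. An arbitrary norm is a limit of norms of class $C^1$, and a subsequence of the corresponding normal projectors converges to a projector with the required property. The last assertion follows from \ref{plateau}(1).
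\end{proof}

\begin{Example}
\label{example}
Let $2\leq k\leq n-2$. By \cite[Theorem 1]{VAS}, there is a plane $W_4\subseteq\ell_1^4$ that is the range of no area contracting projector. Let $X=\ell_1^4\oplus_\infty\ell_\infty^{n-4}$, let $Y\subseteq\ell_\infty^{n-4}$ be a subspace of dimension $n-k-2$, and let $W=W_4\oplus Y$, which has codimension $k$. Suppose that $\pi$ is a projector onto $W$. Its restriction to $\ell_1^4\oplus Y$ induces, modulo $Y$, a projector $\bar\pi$ of $\ell_1^4$ onto $W_4$. As the unit ball of $X$ is a product, $\jac_{\bar\pi}(V_4)=\jac_\pi(V_4\oplus Y)$ for every plane $V_4\subseteq\ell_1^4$. Hence $\pi$ is not area contracting. Thus some renorming is needed in \ref{renorming}, the exceptional set in \ref{typical} can be nonempty, and the constant in \ref{two} cannot be replaced by 1.
\end{Example}

\end{document}
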